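\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\str}{\mathrm{Str}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Sym}{Sym}

\title{Generic sampling of $k$-uniform hypergraphs via random extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

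\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ackerman, Freer, Gannon, Hanson, and Patel: for each Borel $k$-ary hypergraphon $W$, there is an excellent Keisler measure $\mu_W$ over the random $k$-uniform hypergraph whose generic samples are distributed as samples from $W$. Hence every ergodic exchangeable $k$-uniform hypergraph comes from generic sampling. We describe a rule for randomly adding vertices to a hypergraph, under which adding them in two batches gives the same result as adding them in one. Fubini's theorem then identifies all Morley powers of $\mu_W$ at once. The same argument covers every $k\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

A random structure on $\Nats$ is \emph{exchangeable} when its distribution is $\Sym(\Nats)$-invariant. Such distributions are described by the theorem of Aldous \cite{Aldous} and Hoover \cite{Hoover}, which extends de Finetti's theorem from sequences to arrays. For graphs and hypergraphs, the ergodic ones are those obtained by sampling from the graphons and hypergraphons of combinatorial limit theory \cite{Lovasz,ElekSzegedy,Austin}.

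Model theory offers another source of random structures. In the \emph{generic sampling} of Gannon and Hanson \cite{GH}, the Morley powers of a global Keisler measure $\mu$ are assembled into a random type in countably many variables, and one looks at the structure induced on a realization. Ackerman, Freer, Gannon, Hanson, and Patel \cite{AFGHP} proved that this procedure reaches every ergodic exchangeable $k$-uniform hypergraph. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Background}

Let $\U$ be a monster model of the theory of the random $k$-uniform hypergraph, and let $M\prec\U$ be countable. The main theorem of \cite{AFGHP} attaches to each Borel hypergraphon $W$ a global Keisler measure $\mu_W$ which is \emph{excellent} over $M$ and satisfies
\[
g_*(\PP_{\mu_W})=\GG(\Nats,W).
\]
The left side is the distribution of a generic sample from $\mu_W$, and the right side is that of an ordinary sample from $W$. Excellence says that the Morley powers of $\mu_W$ are Borel-definable and are insensitive to order and bracketing. Neither property is automatic for Borel-definable measures \cite{CGH,AFGHP}.

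In \cite{AFGHP}, the value of $\mu_W$ on each complete formula is given by an integral. Finite additivity is checked by cases in an appendix, and associativity is imported from \cite[Theorem 2.13]{CGH}. Commutativity requires an integration lemma and an expansion of the two Morley products. The distribution of the sample requires a second integration lemma, proved by induction on the number of variables and on Baire class. We know of no other proof.

Our argument needs none of these steps, because it constructs the Morley powers directly and recognizes them as products afterwards. It runs as follows.
\begin{enumerate}
\item Given a hypergraph $A\supseteq M$ and a finite set $X$ of new vertices, we toss one coin for each new $k$-set to obtain a random hypergraph $A+X$. The rule makes no reference to an order on $X$, and $(A+X)+Y=A+(X\cup Y)$ for every outcome of the coins (Lemma~\ref{lem:extension}).
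\item We let $\mu_X(\varphi)$ be the probability that $\varphi$ holds in $\U+X$. This is additive because it is a probability, and it is Borel-definable over $M$ (Proposition~\ref{prop:borel}).
\item By (1) and Fubini's theorem, $\mu_Y\otimes\mu_X=\mu_{X\cup Y}$ (Proposition~\ref{prop:product}). So $\mu_W:=\mu_{\{x\}}$ is excellent, and its generic sample is the hypergraph induced on $X$ by $M+X$. That hypergraph is visibly a sample from $W$ (Theorem~\ref{thm:main}).
\end{enumerate}

The measure $\mu_W$ is the one found in \cite{AFGHP} (see Remark~\ref{rem:same}), and the idea of storing the arguments of $W$ in types over $M$ is due to those authors. Reading hidden variables from edges into an auxiliary infinite set is also familiar from proofs of the Aldous--Hoover theorem; see \cite{Austin}. Our coin tossing is Aldous--Hoover sampling over a fixed base structure, in the spirit of \cite{Ackerman,CT}. Braunfeld, Jahel, and Marimon \cite{BJM} treat invariant Keisler measures as random expansions, and a random-process picture of $\PP_\mu$ appears as intuition in \cite[Section 3]{GH}. What we add is the family $(\mu_X)$ and the proof through the identity in (3).

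Section~\ref{sec:prelim} collects the definitions. Section~\ref{sec:main} contains the whole proof, for graphs and hypergraphs together, and ends with the consequence for ergodic measures. Only that last step uses the Aldous--Hoover theorem.

\section{Preliminaries}\label{sec:prelim}

Fix $k\geq 2$ and $\Lc=\{R\}$ with $R$ of arity $k$. We write $\Nats=\{1,2,\dots\}$ and $[k]=\{1,\dots,k\}$, and $\binom{V}{j}$ is the set of $j$-element subsets of $V$. All hypergraphs are $k$-uniform and are regarded as $\Lc$-structures, so inclusions and embeddings preserve both edges and non-edges. A hypergraph and its vertex set share a name.

Let $T_k$ be the theory of the Fra\"iss\'e limit of the finite hypergraphs. Fix a monster model $\U\models T_k$ and a countable $M\prec\U$. We use two standard properties of $T_k$. It eliminates quantifiers, so we take all formulas to be quantifier-free. It also has the \emph{extension property}: a finite hypergraph extending $A\subseteq\U$ embeds into $\U$ over $A$. For a set $X$ of variables, $\Lc_X(A)$ and $S_X(A)$ denote the formulas and the complete types in $X$ over $A$.

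\begin{convention}\label{conv:types}
Variables also serve as vertices. Suppose $A\subseteq\U$ and $H\supseteq A$ is a hypergraph on $A\cup X$. We evaluate formulas of $\Lc_X(A)$ in $H$ by reading each variable as the vertex of that name. The true formulas are finitely satisfiable in $\U$ by the extension property, so they determine a type $\tp(H)\in S_X(A)$.
\end{convention}

\subsection{Keisler measures}

General references are \cite[Chapter 7]{Simon} and \cite{CGH}. A \defn{global Keisler measure} in $X$ is a finitely additive probability measure $\mu$ on $\Lc_X(\U)$, modulo equivalence in $\U$. Its restriction $\mu|_N$ to a model $N$ is identified with the regular Borel probability measure on $S_X(N)$ that has the same values on clopen sets.

\begin{definition}
Let $\mu$ and $\nu$ be global Keisler measures in disjoint finite sets of variables $Y$ and $X$, respectively.
\begin{enumerate}
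\item We call $\mu$ \defn{Borel-definable over $M$} if, for each $\Lc$-formula $\varphi(Y,\bar z)$, the number $\mu(\varphi(Y,\bar b))$ depends only on $\tp(\bar b/M)$ and is a Borel function of that type. In particular, $\mu$ is $M$-invariant.
\item For such $\mu$, the \defn{Morley product} is given by
\[
(\mu\otimes\nu)(\varphi(Y,X))=\int_{S_X(N)}F^\varphi_\mu\,d\nu|_N,
\qquad F^\varphi_\mu(\tp(\bar b/N)):=\mu(\varphi(Y,\bar b)).
\]
Here $N\prec\U$ is a small model containing $M$ and the parameters of $\varphi$. The choice of $N$ is immaterial, and we take it countable.
\end{enumerate}
\end{definition}

\begin{definition}[\cite{GH}]
Let $\mu$ be a global Keisler measure in one variable, and write $\mu(x_i)$ for its copy in the variable $x_i$. Put $\mu^{(1)}=\mu(x_1)$ and $\mu^{(n+1)}=\mu(x_{n+1})\otimes\mu^{(n)}$. Then $\mu$ is \defn{$M$-excellent} if
\begin{enumerate}
\item every $\mu^{(n)}$ is Borel-definable over $M$,
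\item all bracketings of $\mu(x_n)\otimes\dots\otimes\mu(x_1)$ agree, for every $n$, and
\item $\mu(x_1)\otimes\mu(x_2)=\mu(x_2)\otimes\mu(x_1)$.
\end{enumerate}
In that case $\PP_\mu$ denotes the regular Borel probability measure on $S_{\mathbf x}(\U)$, where $\mathbf x=(x_i)_{i\in\Nats}$, that extends all the $\mu^{(n)}$. We say that $\mu$ \defn{does not concentrate on points} if $\mu(x=a)=0$ for all $a\in\U$.
\end{definition}

\subsection{Labeled structures and hypergraphons}

Let $\str_\Lc$ be the space of $\Lc$-structures on $\Nats$, with the product topology. Let $S^+_{\mathbf x}(\U)$ be the closed set of types containing $x_i\neq x_j$ and $x_i\neq a$ for all $i\neq j$ and $a\in\U$. The continuous map $g\colon S^+_{\mathbf x}(\U)\to\str_\Lc$ sends $p$ to the structure in which $R(i_1,\dots,i_k)$ holds exactly when $R(x_{i_1},\dots,x_{i_k})\in p$. When $\PP_\mu$ gives $S^+_{\mathbf x}(\U)$ full measure, the pushforward $g_*(\PP_\mu)$ is a probability measure on $\str_\Lc$.

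\begin{definition}\label{def:hypergraphon}
A \defn{Borel $k$-ary hypergraphon} is a Borel function
\[
W\colon[0,1]^{\{J\,:\,\emptyset\neq J\subsetneq[k]\}}\to[0,1]
\]
that is invariant under the action of $\Sym(k)$ on the indices. By this symmetry, $W((t_I)_{\emptyset\neq I\subsetneq e})$ makes sense for any $k$-set $e$, with no need to order $e$.

Take independent uniform random variables $t_I,u_e\in[0,1]$, for $I,e\subseteq\Nats$ with $0<|I|<k$ and $|e|=k$. Make $e$ an edge exactly when $u_e<W((t_I)_{\emptyset\neq I\subsetneq e})$. The distribution of this hypergraph is $\GG(\Nats,W)$.
\end{definition}

For $k=2$ these are the usual Borel graphons and their random graphs.

\section{Hypergraphons, random extensions, and generic sampling}\label{sec:main}

Throughout this section, $W$ is a fixed Borel $k$-ary hypergraphon.

\subsection{Random extensions}

For $0<j<k$, fix a Borel map $\beta_j\colon\{0,1\}^{\binom{M}{k-j}}\to[0,1]$ that sends the fair coin-tossing measure to Lebesgue measure. For instance, enumerate the countably infinite set $\binom{M}{k-j}$ and read the bits as a binary expansion.

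\begin{definition}\label{def:weight}
Let $H\supseteq M$ be a hypergraph. For $I\subseteq H\setminus M$ with $0<|I|<k$, the \defn{link} of $I$ is the family of bits recording, for each $B\in\binom{M}{k-|I|}$, whether $I\cup B$ is an edge. The \defn{label} $t_I(H)$ is the image of the link under $\beta_{|I|}$. The \defn{weight} of a $k$-set $e\subseteq H$ is
\[
w_e(H):=\begin{cases}
1/2 & \text{if } e\cap M\neq\emptyset,\\
W\bigl((t_I(H))_{\emptyset\neq I\subsetneq e}\bigr) & \text{if } e\cap M=\emptyset.
\end{cases}
\]
\end{definition}

Labels depend only on the edges that meet $M$. An embedding that fixes $M$ pointwise preserves links, and therefore preserves weights.

\begin{definition}\label{def:extension}
Let $A\supseteq M$ be a hypergraph and $X$ a finite set disjoint from $A$. Let $u=(u_e)$ be a family of numbers in $[0,1]$, indexed by the $k$-subsets of $A\cup X$ that meet $X$. We write $A+_uX$ for the unique hypergraph $H\supseteq A$ on $A\cup X$ such that, for each of these sets $e$,
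\begin{equation}\label{eq:rule}
e\text{ is an edge of }H\iff u_e<w_e(H).\tag{$*$}
\end{equation}
\end{definition}

Exactly one such $H$ exists. Indeed, \eqref{eq:rule} decides outright the new sets that meet $M$, since their weight is $1/2$. This fixes all labels, hence all weights, and then \eqref{eq:rule} decides the other new sets.

The same two steps show that, for fixed vertex sets, each edge indicator of $A+_uX$ is a Borel function of countably many edge indicators of $A$ and coordinates of $u$. So all the events below are measurable. The symbol $\Pr_u$ refers to the product measure under which the $u_e$ are independent and uniform.

\begin{lemma}\label{lem:extension}
Let $A,A'\supseteq M$ be hypergraphs.
\begin{enumerate}[label=(\alph*)]
\item Suppose an injection $f\colon A\cup X\to A'\cup X'$ fixes $M$ pointwise, embeds $A$ into $A'$, and maps $X$ into $X'$. If $u_e=u'_{f(e)}$ for all $e$ meeting $X$, then $f$ embeds $A+_uX$ into $A'+_{u'}X'$.
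\item If $A$, $X$, and $Y$ are disjoint, then $(A+_uX)+_vY=A+_{(u,v)}(X\cup Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow from uniqueness in Definition~\ref{def:extension}.

(a) The pullback of $A'+_{u'}X'$ along $f$ extends $A$. It satisfies \eqref{eq:rule} for $u$ because $f$ preserves weights.

(b) A $k$-set meeting $X\cup Y$ either meets $Y$, or lies in $A\cup X$ and meets $X$, but not both. So $(u,v)$ has the right index set. The left side satisfies \eqref{eq:rule} at sets of the first kind by definition. It satisfies \eqref{eq:rule} at sets of the second kind because $A+_uX$ does and inclusions preserve weights.
\end{proof}

\subsection{Hypergraphon representation theorem}

\begin{definition}\label{def:measure}
For a non-empty finite set $X$ of variables and $\varphi\in\Lc_X(\U)$, let
\[
\mu_X(\varphi):=\Pr\nolimits_u\bigl(\U+_uX\models\varphi\bigr).
\]
We put $\mu_W(x):=\mu_{\{x\}}$.
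\end{definition}

This is the probability that $\varphi$ belongs to the random type $\tp(\U+_uX)$, so $\mu_X$ is a global Keisler measure. In Lemma~\ref{lem:extension}(a), if $u'$ is independent and uniform then so is $u$. Hence renaming the variables of $\mu_{\{x\}}$ gives $\mu_{\{y\}}$, so the notation $\mu_W$ is consistent. For the same reason, whenever $A\supseteq M$ is a hypergraph, $f\colon A\to\U$ is an embedding over $M$, and $\bar a$ is a tuple from $A$,
\begin{equation}\label{eq:local}
\mu_X\bigl(\varphi(X,f(\bar a))\bigr)=\Pr\nolimits_u\bigl(A+_uX\models\varphi(X,\bar a)\bigr).
\end{equation}

\begin{proposition}\label{prop:borel}
Each $\mu_X$ is Borel-definable over $M$.
\end{proposition}

\begin{proof}
Fix an $\Lc$-formula $\varphi(X,\bar z)$. Partition $S_{\bar z}(M)$ according to which of the equations $z_i=z_j$ and $z_i=m$, for $m\in M$, hold. There are countably many pieces and each is closed, so it suffices to work on one piece.

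Fix a tuple $\bar a$ with the equality pattern of that piece, made of elements of $M$ and new vertices. Each type $q$ in the piece describes a hypergraph $A_q$ on the fixed set $M\cup\bar a$, and $A_q$ depends continuously on $q$. If $\bar b\models q$, then $\bar a\mapsto\bar b$ embeds $A_q$ into $\U$ over $M$. By \eqref{eq:local},
\[
\mu_X(\varphi(X,\bar b))=\Pr\nolimits_u\bigl(A_q+_uX\models\varphi(X,\bar a)\bigr).
\]
The right side depends only on $q$. The event is Borel in $(q,u)$, so its probability is Borel in $q$ by Fubini's theorem.
\end{proof}

\begin{proposition}\label{prop:product}
If $X$ and $Y$ are disjoint, then $\mu_Y\otimes\mu_X=\mu_{X\cup Y}$.
\end{proposition}

\begin{proof}
Fix $\varphi(Y,X)$ with parameters in a countable model $N\supseteq M$. The random type $p_u:=\tp(N+_uX)$ has distribution $\mu_X|_N$. Indeed, the two measures agree on clopen sets by \eqref{eq:local}, and these generate the Borel sets of $S_X(N)$ because $N$ is countable.

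If $\bar b\models p_u$, then $X\mapsto\bar b$ embeds $N+_uX$ into $\U$ over $N$. So \eqref{eq:local}, applied with base $N+_uX$ and new vertices $Y$, gives
\[
F^\varphi_{\mu_Y}(p_u)=\mu_Y(\varphi(Y,\bar b))=\Pr\nolimits_v\bigl((N+_uX)+_vY\models\varphi\bigr).
\]
Integrating over $u$, we get
\[
(\mu_Y\otimes\mu_X)(\varphi)
=\int F^\varphi_{\mu_Y}(p_u)\,du
\overset{(a)}{=}\Pr\nolimits_{(u,v)}\bigl(N+_{(u,v)}(X\cup Y)\models\varphi\bigr)
\overset{(b)}{=}\mu_{X\cup Y}(\varphi).
\]
Here $(a)$ is Lemma~\ref{lem:extension}(b) with Fubini's theorem, and $(b)$ is \eqref{eq:local}.
\end{proof}

\begin{theorem}[{\cite[Theorems 4.25 and 5.21]{AFGHP}}]\label{thm:main}
Let $k\geq2$ and let $W$ be a Borel $k$-ary hypergraphon. Then $\mu_W$ is an $M$-excellent Keisler measure that does not concentrate on points, and
\[
g_*(\PP_{\mu_W})=\GG(\Nats,W).
\]
\end{theorem}

\begin{proof}
Let $X=\{x_1,\dots,x_n\}$. By Propositions~\ref{prop:borel} and~\ref{prop:product} and induction on $n$, the Morley product of $\mu_W(x_1),\dots,\mu_W(x_n)$, in any order and with any bracketing, is defined and equals $\mu_X$. Since $\mu_X$ is Borel-definable over $M$, the measure $\mu_W$ is $M$-excellent.

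The formulas $x_i=a$ and $x_i=x_j$, for $a\in\U$ and $i\neq j$, are false in $\U+_uX$. So $\mu_W$ does not concentrate on points. Moreover, the complement of $S^+_{\mathbf x}(\U)$ is a union of $\PP_{\mu_W}$-null clopen sets, and so is null by regularity.

By \eqref{eq:local} with $A=M$, the restriction to $\{1,\dots,n\}$ of a sample from $g_*(\PP_{\mu_W})$ is distributed as the hypergraph that $M+_uX$ induces on $X$. In $M+_uX$, the link of $I\subseteq X$ consists of the fair bits $\mathbf 1[u_{I\cup B}<1/2]$. Different sets $I$ use disjoint families of coordinates of $u$, and none uses a coordinate $u_e$ with $e\subseteq X$. Thus the labels $t_I$ and the variables $u_e$, for $I,e\subseteq X$, are independent and uniform. By \eqref{eq:rule}, a $k$-set $e\subseteq X$ is an edge exactly when $u_e<W((t_I)_{\emptyset\neq I\subsetneq e})$. This is the sampling procedure of Definition~\ref{def:hypergraphon}. The two measures therefore agree on $\{1,\dots,n\}$ for every $n$, and so they are equal.
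\end{proof}

\begin{remark}\label{rem:same}
Suppose the $\beta_j$ are the identifications of spaces of links with $[0,1]$ that are fixed in \cite{AFGHP}. Then $\mu_W$ is the measure of \cite[Definitions 4.16 and 5.12]{AFGHP}. To see this, take finite $B\subseteq M$ and $C\subseteq\U\setminus M$, and a conjunction $\Xi(x)$ of literals deciding $R(x,D)$ for each $D\in\binom{B\cup C}{k-1}$. In $\U+_u\{x\}$, condition on the links of the sets $\{x\}\cup C_0$ with $C_0\subseteq C$ and $|C_0|\leq k-2$. These links are independent families of fair bits, and they decide each literal that mentions an element of $B$. The other literals then hold independently, each with a probability of the form $W(\cdot)$ or $1-W(\cdot)$. Averaging over the links gives the integral that defines $\mu_W(\Xi)$ in \cite{AFGHP}.
\end{remark}

We finish with the statement about ergodic measures. A $\Sym(\Nats)$-invariant probability measure on $\str_\Lc$ is \defn{ergodic} if each Borel set that is invariant up to null sets has measure $0$ or $1$. As in \cite{AFGHP}, the link to hypergraphons is the Aldous--Hoover theorem.

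\begin{fact}[{\cite[Theorem 7.22 and Lemma 7.35]{Kallenberg}}]\label{fact:AH}
Let $\nu$ be an ergodic $\Sym(\Nats)$-invariant probability measure on $\str_\Lc$, and let $\xi_I$ be independent and uniform on $[0,1]$ for non-empty $I\subseteq\Nats$ with $|I|\leq k$. There is a $\{0,1\}$-valued Borel function $h$ such that the array
\[
h\bigl((\xi_{\{i_j\,:\,j\in J\}})_{\emptyset\neq J\subseteq[k]}\bigr),\qquad i_1,\dots,i_k\in\Nats\text{ distinct},
\]
has the same distribution as the array of truth values of $R(i_1,\dots,i_k)$ under $\nu$.
\end{fact}

\begin{corollary}
Every ergodic $\Sym(\Nats)$-invariant probability measure $\nu$ concentrated on $k$-uniform hypergraphs equals $g_*(\PP_\mu)$ for some $M$-excellent Keisler measure $\mu$ that does not concentrate on points.
\end{corollary}

\begin{proof}
Take $h$ from Fact~\ref{fact:AH}. As $R$ is almost surely symmetric, $h$ agrees almost everywhere with each of its translates under $\Sym(k)$. Replacing $h$ by the minimum of these translates makes it invariant. Integrating out the coordinate indexed by $[k]$ then gives a Borel hypergraphon $W$. Conditionally on $(\xi_I)_{|I|<k}$, the $k$-sets $e$ are edges independently, with probabilities $W((\xi_I)_{\emptyset\neq I\subsetneq e})$. Hence $\nu=\GG(\Nats,W)$, and Theorem~\ref{thm:main} applies.
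\end{proof}

\end{document}
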